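# A converse to the Eynard–Mehta theorem and the variety of Pfaffian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the limits of Pfaffian point processes on a finite set are described by contractions of Pfaffian tensors along a tree. We deduce that every Pfaffian process with a fixed number of particles is assembled from chains of Eynard–Mehta type; in the determinantal case one chain suffices. We also identify the variety of Pfaffian processes on five points with a Noether–Lefschetz divisor, and prove that its degree is 1146, as predicted by Borodin and Rains.

## Introduction

The aim of this paper is to find the structure of all determinantal and Pfaffian processes with a fixed number of particles, and of all limits of Pfaffian processes, on a finite set. We also settle the two questions with which the paper [BR] of Borodin and Rains ends.

The theorem of Eynard and Mehta [EM] states that a measure on multilevel configurations of the form

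$$\mathrm{const}\cdot\det W_0(X^{(1)})\,\det W_1(X^{(1)},X^{(2)})\cdots\det W_k(X^{(k)})$$

is determinantal. Chains that begin with a Pfaffian are treated in [BR], and chains with levels of different sizes in [BFPS]. We prove the converse: every determinantal process with a fixed number of particles is such a chain (Theorem 1.1).

The Pfaffian converse depends on the geometry of the space of all processes. Borodin and Rains introduced the closures $D_n,P_n\subset\mathbb P^{2^n-1}$ of the sets of determinantal and Pfaffian points, computed their dimensions, and described $D_4$. Much has since been learned about $D_n$. In particular, taking the closure adds nothing to the set of vectors of principal minors [LS]; see also [AV], [CGGR]. We know of no corresponding work on $P_n$.

The Pfaffian case turns out to be different: the set of Pfaffian points is not closed (Proposition 4.5). A measure of the form

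$$p_{S\cup S'}=\sum_a \operatorname{Pf}L_{S\cup\{a\}}\operatorname{Pf}L'_{S'\cup\{a\}},$$

in which two systems exchange a single row $a$, is always a limit of Pfaffian points but need not be one itself. Our main result, Theorem 2.2, says that iterating this operation along a tree produces all of $P_n$, for every $n$. Theorem 3.1 adds that if the number of particles is fixed, then every vertex of the tree can be taken to be a chain of determinants with at most one Pfaffian.

The closest earlier ideas come from matching theory. The edges of our tree play the role of the blossoms of Edmonds [E], which Lovász [L] and Iwata–Kobayashi [IK] carried over to linear matroid parity. Theorem 3.1 resembles the tight cut decomposition of [ELP]. We use none of these results. Our tool is a Riccati equation for the correlation kernel in an external field, studied over a field of Puiseux series.

The first proper Pfaffian variety is the hypersurface $P_5$. Borodin and Rains reported that they had found no natural characterization of it, and that experiments over finite fields pointed to the degree 1146. We attach a K3 surface to a general measure on five points, show that $P_5$ is the locus where this surface acquires an extra elliptic fibration, and prove that the degree is 1146 (Theorem 4.1).

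This is parallel to the theory of Pfaffian cubic fourfolds [Be]. The method of reading such degrees from a modular form is due to Maulik and Pandharipande [MP]; see [LZ] for cubic fourfolds. The curve counts of [COKM] suggested which divisor to look at, but they are not used in the proof.

## 1. Determinantal processes with a fixed number of particles

Let a finite set be split into levels, $\mathfrak X=\mathfrak X^{(1)}\sqcup\dots\sqcup\mathfrak X^{(k)}$. Write $X^{(r)}=X\cap\mathfrak X^{(r)}$ and $X^{(0)}=X^{(k+1)}=\varnothing$. An *Eynard–Mehta chain* is a process that lives on configurations with prescribed sizes $|X^{(r)}|$ and has

$$\operatorname{Prob}\{X\}=\mathrm{const}\cdot\prod_{r=0}^{k}\det W_r\bigl[X^{(r)}\cup R_r,\;X^{(r+1)}\cup C_r\bigr].\tag{1.1}$$

Here $R_r$ and $C_r$ are fixed sets of *virtual* rows and columns, which make the submatrices square. Assembling the $W_r$ into one block matrix exhibits (1.1) as a conditional $L$-ensemble. It is therefore determinantal, by [BR, Proposition 1.2].

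**Theorem 1.1.** *Every determinantal process on a finite set with an almost surely constant number of particles is an Eynard–Mehta chain.*

*Proof.* Let $K$ be the kernel and $Z=\operatorname{diag}(z_x)$. The polynomial

$$f(z)=\sum_X\operatorname{Prob}\{X\}\,z^X=\det(1-K+ZK)$$

is homogeneous. Its irreducible factors involve disjoint sets of variables. Up to constants they are the generating functions of the restrictions of the process to these sets. A product of chains is a chain: merge the last determinant of one with the first determinant of the next. Points that are never occupied can form an empty level. So we may assume that $f$ is irreducible and involves every variable.

Put $G(z)=K(1-K+ZK)^{-1}$. Then $fG$ is polynomial, $G(1,\dots,1)=K$, and

$$G_{xx}=\partial_x\log f,\qquad \partial_yG_{xw}=-G_{xy}G_{yw}.\tag{1.2}$$

For $x\neq y$ this gives the factorization studied in [AV],

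$$(fG_{xy})(fG_{yx})=\partial_xf\,\partial_yf-f\,\partial_x\partial_yf.$$

The right side is homogeneous. It is nonzero, since the irreducible $f$ cannot divide $\partial_xf\,\partial_yf$. Hence each $G_{xy}$ is nonzero and homogeneous, say of degree $d_{xy}-1$, with $d_{xx}=0$.

By (1.2), $d_{xw}=d_{xy}+d_{yw}$. So $d_{xy}=a_y-a_x$ for some positive integers $a_x$, and we let $a_x$ be the level of $x$. With $A=\operatorname{diag}(a_x)$, Euler's identity at $z=(1,\dots,1)$ reads $AK-KA=K^2-K$. Equivalently,

$$(A+1)K=K(A+K),\qquad A(1-K)=(1-K)(A+K).$$

The map $v\mapsto(Kv,(1-K)v)$ is injective, so $A+K$ is diagonalizable with integer eigenvalues. Let $Q$ be a matrix of eigenvectors, and put $\Phi=KQ$, $\Psi=(1-K)Q$. For an eigenvector with eigenvalue $r$, the column of $\Phi$ is supported on level $r-1$ and the column of $\Psi$ on level $r$. Since $f\det Q=\det(\Psi+Z\Phi)$,

$$\operatorname{Prob}\{X\}\,\det Q=\det\begin{bmatrix}0&\Phi_{X,\bullet}\\-1_{\bullet,X}&\Psi\end{bmatrix}.$$

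Give the row and the column of $x\in X$ the degrees $a_x+1$ and $a_x$. Give a row of $\Psi$ its level, and a column of $\Psi$ its eigenvalue. Nonzero entries join rows and columns of equal degree. The determinant thus vanishes unless all the resulting blocks are square, and this condition determines every $|X^{(r)}|$. When it holds, the determinant is the product (1.1), up to a constant sign. ∎

## 2. Pfaffian tensors and their limits

Following [BR, Definition 4.1], a vector $p=(p_S)_{S\subset\mathfrak X}$ is a *Pfaffian point* if it arises as follows. There is a skew-symmetric matrix with two rows $x',x''$ for each $x\in\mathfrak X$ and some virtual rows, and $p_S$ is the principal Pfaffian on the rows of $S$ and all the virtual rows. A process is Pfaffian exactly when its probabilities form a Pfaffian point [BR, Remark 4.3]. The variety $P_n$ is the closure of the set of Pfaffian points for $|\mathfrak X|=n$.

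For an inductive argument we need points with more than two states.

**Definition 2.1.** Let $U_1,\dots,U_n$ be finite-dimensional complex vector spaces, called *legs*. A multilinear form $T$ on their product is a *Pfaffian tensor* if there are a space $U_0$ with a basis and a skew-symmetric form $K$ on $U_0\oplus\dots\oplus U_n$ such that

$$T(y_1,\dots,y_n)=T_K(y):=\operatorname{Pf}K(y_1,\dots,y_n,U_0).$$

The right side is the Pfaffian of the Gram matrix of the $y_i$ and the basis vectors of $U_0$. We call these basis vectors *virtual*.

The class of Pfaffian tensors is stable under multiplication by scalars, permutations of legs, and linear maps applied to a leg.

If each leg $U_x$ has a basis $u_x^0,u_x^1$, let $p_S$ be the value of $T$ with $u_x^1$ inserted for $x\in S$ and $u_x^0$ for $x\notin S$. This identifies Pfaffian tensors with two-dimensional legs and Pfaffian points:

- Given a point, make $x'$ virtual, put $u^1_x=x''$, and let $u_x^0$ be a new vector that pairs only with $x'$.
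- Given a tensor, make $u_x^0$ virtual, put $x''=u_x^1$, and let $x'$ be a new vector that pairs only with $u_x^0$.

Two tensors with dual legs $C$ and $C^*$ can be contracted along these legs. A *tree contraction* is obtained by placing tensors at the vertices of a tree and contracting one pair of dual legs along each edge.

**Theorem 2.2.** *A tensor is a limit of Pfaffian tensors if and only if it is a tree contraction of Pfaffian tensors. In particular, $P_n$ consists exactly of the nonzero tree contractions with $n$ free legs of dimension two.*

*Proof of sufficiency.* By continuity and induction it is enough to contract two Pfaffian tensors, given by forms $K_1$ and $K_2$. Let $c_a$ and $c^a$ be dual bases of the contracted legs. Make all these vectors virtual, and add to $K_1\oplus K_2$ the pairings $K(c_a,c^a)=\tau^{-1}$. The resulting Pfaffian tensor is

$$\sum_J\pm\,\tau^{|J|-\dim C}\operatorname{Pf}K_1(\dots,c_J)\operatorname{Pf}K_2(c^J,\dots).$$

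By parity only sets $J$ of odd size contribute. The terms with $|J|=1$ all carry the same sign. They dominate as $\tau\to0$, and their sum is the contraction. ∎

For necessity we need an analog of the matrix $G$ of Section 1. Let $T=T_K\ne0$. Adjoin vectors $e_i,e_i^*$ for $1\le i\le n$, with $K(e_i^*,e_i)=1$ and with all their other pairings zero. Put

$$W_i=\mathbb Ce_i\oplus U_i,\qquad W_A=\bigoplus_{i\in A}W_i,\qquad W=W_{\{1,\dots,n\}}.$$

If $T(y)\neq0$, the span $Y$ of $U_0$ and the vectors $v_i=y_i+e_i^*$ is nondegenerate. Let $x^\perp$ be the projection of $x$ to $Y^\perp$ along $Y$. Define a skew-symmetric form on $W$ by

$$G(x,x')=G^y(x,x')=K(x^\perp,x'^\perp).$$

We write $G_x$ for the covector $G(x,\cdot)$. For $u\in U_i$, we write $\partial_u$ for the derivative in $y_i$ along $u$. We fix bases of the legs; together with the $e_i$ they form a basis of $W$.

**Lemma 2.3.**

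(a) *For basis vectors $x,x'$, the product $T\,G(x,x')$ is a polynomial in $y$. The entry $G(x,x')$ is homogeneous in $y_i$, of degree $-1$ if one argument is $e_i$ and of degree $0$ otherwise.*

(b) *If $y'_i=y_i$ for all $i\notin A$, then*

$$T(y')=T(y)\operatorname{Pf}G^y\bigl((e_i,y'_i)_{i\in A}\bigr).\tag{2.1}$$

*In particular $G(e_i,u)=\partial_u\log T$ for $u\in U_i$.*

(c) *For $u\in U_i$ we have $\partial_uG=G_u\wedge G_{e_i}$. That is,*

$$\partial_uG_x=G(x,e_i)\,G_u-G(x,u)\,G_{e_i}.\tag{2.2}$$

(d) *Rescaling $U_i$ by $s$ multiplies $T$ by $s$. In $G$ it rescales $U_i$ by $s$ and $e_i$ by $s^{-1}$. Adding to $K$ a skew form $\sigma$ on $U_i$ leaves $T$ unchanged. It replaces $G(x,x')$ by $G(\hat x,\hat x')+\sigma(x,x')$, where $\hat x=x-\sigma(x,y_i)e_i$.*

*Proof.* The Schur complement formula gives

$$T(y)\operatorname{Pf}G(x_1,\dots,x_{2k})=\operatorname{Pf}K(v_1,\dots,v_n,U_0,x_1,\dots,x_{2k}).\tag{2.3}$$

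On the right, $e_i$ pairs only with $v_i$, so inserting $e_i$ deletes $v_i$. This proves (a) and (b).

The coefficient of $v_i$ in $x-x^\perp$ is $G(e_i,x)$. Hence $\partial_ux^\perp\equiv-G(e_i,x)u$ modulo $Y$, which gives (c).

For the first part of (d), rescale $e_i^*$ together with $U_i$, and $e_i$ inversely. For the second, note that $\sigma$ does not change the Gram matrix of $Y$, and that $(K+\sigma)(x,\cdot)=K(\hat x,\cdot)$ on $Y$. ∎

Taking $A=\{1,\dots,n\}$ in (2.1), we see that $n$ virtual vectors always suffice. So the Pfaffian tensors are the image of an affine space under a polynomial map. By curve selection, each nonzero limit of Pfaffian tensors is the leading coefficient in $t$ of some $T_K$, with $K$ defined over $\mathbb C((t))$. Conversely, the leading coefficient of $T_K$ is such a limit whenever $K$ is defined over Puiseux series.

The necessity in Theorem 2.2 now follows from the next statement, by induction on $n$.

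**Proposition 2.4.** *Let $K$ be defined over $\mathbb C((t))$, and let $\bar T$ be the leading coefficient of $T_K\neq0$. Then either $\bar T$ is Pfaffian, or the legs split into sets $A$ and $B$, with $|A|,|B|\ge2$, so that $\bar T$ is the contraction of*

- *a Pfaffian tensor with the legs $A$ and one more leg, and*
- *a limit of Pfaffian tensors with the legs $B$ and one more leg.*

*Proof.* We work over Puiseux series in $t$, with $|t|<1$. On rational functions of $y$ we use the Gauss norm, which for a polynomial is the largest norm of a coefficient. A quantity is *integral* if its norm is at most $1$, and *small* if its norm is less than $1$. A bar denotes reduction to $\mathbb C(y)$.

The derivatives $\partial_u$ do not increase norms and commute with reduction. So by Lemma 2.3(b),

$$G(x,e_i)\ \text{is integral for every basis vector }x\in W_i.\tag{2.4}$$

Below, $u,u',x,w$ are basis vectors, and $T$ denotes $T_K$ multiplied by a power of $t$ so that $|T|=1$.

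*Step 1: choice of the form.* Call a form *admissible* if it is obtained from $K$ by adding skew forms on the legs, defined over $\mathbb C((t))$, and then rescaling each $U_i$ by some $t^{r_i}$ with $r_i\in\mathbb Q$. All admissible forms have the same $\bar T$.

Let $\rho$ be the largest norm of an entry of $G$. We have $\rho\ge1$, since $G(e_i,y_i)=1$. Once the added forms are fixed, minimizing $\log\rho/\log|t|^{-1}$ over the $r_i$ is a linear program with bounded integer coefficients and integer constant terms. Its optimum is a nonnegative rational number of bounded denominator. Hence $\rho$ attains a minimum over all admissible forms.

Call $i$ *active* if $|G_x|=\rho$ for some $x\in W_i$. Among the forms with minimal $\rho$, choose one with the fewest active indices.

If $\rho=1$, choose a complex $y$ with $\bar T(y)\ne0$. Reducing (2.1) shows that $\bar T$ is Pfaffian. From now on assume $\rho>1$.

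*Step 2: the largest entries.* Let $\mu$ be a power of $t$ of norm $\rho$, and let $\Gamma$ be the reduction of $G/\mu$. Since $|\partial_uG|\le\rho<\rho^2$, Lemma 2.3(c) gives $\Gamma_u\wedge\Gamma_{e_i}=0$ for $u\in U_i$.

If an active $i$ had $\Gamma_{e_i}=0$, then rescaling $U_i$ by $t^\varepsilon$, for small $\varepsilon>0$, would either lower $\rho$ or make $i$ inactive without activating any other index. Hence for active $i$,

$$\Gamma_{e_i}\ne0,\qquad\Gamma_u=\lambda(u)\,\Gamma_{e_i}\quad(u\in U_i),\tag{2.5}$$

with $\lambda(u)\in\mathbb C(y)$.

Fix $w\in W_j$ with $|G_w|=\rho$. Put $\phi=G_w/\mu$, and let $I$ be the set of $i$ with $\bar\phi(e_i)\neq0$. By (2.5), $\phi$ is small on $W_i$ for $i\notin I$, so $I$ is nonempty. By (2.4), $j\notin I$.

For $i\in I$ and $u\in U_i$ set

$$\ell(u)=\phi(u)/\phi(e_i),\qquad b_u=u-\ell(u)e_i.$$

The reduction of $\ell(u)$ is $\lambda(u)$. Equation (2.2) becomes

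$$\partial_u\phi=\phi(e_i)\,G_{b_u}.\tag{2.6}$$

Thus $G_{b_u}$ is integral on all of $W$.

For $k\in I$ and $u'\in U_k$ we have $\partial_u\ell(u')=(\partial_u\phi)(b_{u'})/\phi(e_k)$. If $u\in U_i$ with $i\notin I$, this is small, by (2.2) and the integrality of $G_{b_{u'}}$. If $u\in U_i$ with $i\in I$, then

$$\partial_u\ell(u')=\frac{\phi(e_i)}{\phi(e_k)}\,G(b_u,b_{u'}).\tag{2.7}$$

Say that distinct $i,k\in I$ are *linked* if $G(b_u,b_{u'})$ has norm $1$ for some $u\in U_i$ and $u'\in U_k$. We have shown that $\lambda|_{U_k}$ depends only on $y_k$ and on those $y_i$ for which $i$ is linked to $k$.

*Step 3: every $k\in I$ has a link.* Suppose that $k$ has none. Then $\lambda|_{U_k}$ depends on $y_k$ alone, and by (2.7) the expression $\partial_u\lambda(u')$ is skew in $u,u'\in U_k$.

The second derivatives $\partial_{u''}\partial_u\lambda(u')$ are then symmetric in $(u'',u)$ and skew in $(u,u')$, so they vanish. Also $\lambda$ is homogeneous of degree one in $y_k$. Therefore $\lambda(u)=\sigma(u,y_k)$ for a complex skew form $\sigma$ on $U_k$.

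Add $\sigma$ to the current form. The result is admissible. Indeed, if $\sigma\ne0$ then some $\ell(u)$ has norm $1$. Before rescaling, this ratio had integer order in $t$, so $2r_k\in\mathbb Z$. Thus the form $t^{-2r_k}\sigma$ that we add before rescaling is defined over $\mathbb C((t))$.

By Lemma 2.3(d) and (2.5), the addition does not increase $\rho$ or activate any index, and afterwards $|G_u|<\rho$ for all $u\in U_k$. Rescaling $U_k$ by $t^{-\varepsilon}$ now contradicts the choice made in Step 1.

Let $A$ be a connected component of the graph of links, so that $|A|\ge2$. Let $B$ be the set of all other indices. In Steps 4 and 5, covectors and forms are restricted to $W_A$.

*Step 4: $G$ is integral on $W_A$.* We first prove the following claim.

> Let $\psi=G_x/\nu$, where $x\in W$ and $\nu$ is a power of $t$. Suppose that $\psi$ is integral on $W_A$ and that $\psi(b_u)$ is small for all $u\in U_i$, $i\in A$. Then $\bar\psi$ is a multiple of $\bar\phi$.

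By hypothesis $\bar\psi=c_i\bar\phi$ on each $W_i$, $i\in A$. For $u\in U_i$, equation (2.2) gives

$$\partial_u\psi=\psi(e_i)G_{b_u}-\psi(b_u)G_{e_i}.$$

Ev	aluate this on $b_{u'}$ with $u'\in U_k$, $k\in A$. The last term is small, because $G_{b_{u'}}$ is integral. By (2.7), the left side reduces to $c_k\bar\phi(e_i)\bar G(b_u,b_{u'})$. The right side reduces to $c_i\bar\phi(e_i)\bar G(b_u,b_{u'})$. So $c_i=c_k$ for linked indices, which proves the claim.

If $G_x$ is not integral on $W_A$, the claim applies with $|\nu|$ equal to its norm there. We obtain:

$$\text{either }G_x\text{ is integral on }W_A,\text{ or its leading part is a nonzero multiple of }\bar\phi.\tag{2.8}$$

For $x\in W_i$ with $i\in A$, the second case contradicts (2.4), since $\bar\phi(e_i)\ne0$. So $G$ is integral on $W_A$.

It also follows that $|B|\ge2$. Fix $i\in A$ and repeat Steps 2 and 3 with $e_i$ in place of $w$. The new set $I$ contains $j$, and hence a second index $j'$. Then $|G(e_i,e_{j'})|=\rho$, so neither $j$ nor $j'$ lies in $A$.

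*Step 5: dependence on $y_B$.* Fix $i_0\in A$. Put $a=e_{i_0}$ and $\alpha=\bar\phi/\bar\phi(a)$. We claim that $\alpha$ and $\alpha\wedge\bar G$ do not depend on $y_B$.

On the legs of $A$, the functions $\lambda(u)$ depend only on $y_A$. For linked $i,k\in A$ and suitable $u\in U_i$, $u'\in U_k$, equation (2.7) gives

$$\bigl(\bar\phi(e_i)/\bar\phi(e_k)\bigr)^2=-\,\partial_u\lambda(u')\big/\partial_{u'}\lambda(u).$$

These ratios also depend only on $y_A$. This proves the claim for $\alpha$.

Now let $k\in B$ and $u\in U_k$. The form $\omega=\partial_uG=G_u\wedge G_{e_k}$ is integral on $W_A$, and we must show that $\alpha\wedge\bar\omega=0$. There are three cases.

1. One of $G_u,G_{e_k}$ is not integral on $W_A$. Its wedge product with $\omega$ is zero, and (2.8) gives the result.
2. Both are integral and $k\in I$. Then $\omega=G_{b_u}\wedge G_{e_k}$. By (2.6) and the claim for $\alpha$, the reduction of $G_{b_u}$ is a multiple of $\alpha$.
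3. Both are integral and $k\notin I$. Then $\phi(e_k)$ is small. By (2.6), $G(b_{u'},e_k)$ is small for all $u'$ in the legs of $A$. By the claim of Step 4, the reduction of $G_{e_k}$ is a multiple of $\alpha$.

*Step 6: the contraction.* Specialize $y_A$ to a general complex point $y_A^0$. By Step 5, the form $M=\bar G-\alpha\wedge\bar G_a$ on $W_A$ is now constant, since it is the interior product of $\alpha\wedge\bar G$ with $a$. Reducing (2.1), we get

$$\bar T(y_A,y_B)=\bar T(y^0_A,y_B)\,\operatorname{Pf}\bigl(M+\alpha\wedge\bar G_a\bigr)\bigl((e_i,y_i)_{i\in A}\bigr).\tag{2.9}$$

Let $C=\mathbb C\oplus W_A$. For $(c,\xi)\in C^*$ and $(c,x)\in C$ put

$$T_1\bigl(y_A,(c,\xi)\bigr)=c\operatorname{Pf}\bigl(M+c^{-1}\alpha\wedge\xi\bigr)\bigl((e_i,y_i)_{i\in A}\bigr),$$

$$T_2\bigl((c,x),y_B\bigr)=T(y^0_A,y_B)\,\bigl(c+G(a,x)\bigr).$$

The first is a complex Pfaffian tensor. To see this, border $M$ by two rows $\pm\alpha$ and $\xi$ whose mutual pairing is $c$, and take the $e_i$ and the row $\pm\alpha$ to be virtual.

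The second is a Pfaffian tensor over Puiseux series, by (2.3). Its virtual vectors are $U_0$, a copy of $a$, and the $v_i$ with $i\in A$. The summand $\mathbb C$ of $C$ pairs only with the copy of $a$.

The tensor $T_2$ is integral, and (2.9) says that $\bar T$ is the contraction of $T_1$ with $\bar T_2$. ∎

**Remark 2.5.** For a point of $P_n$, the proof gives a tree with fewer than $n$ vertices and contracted legs of dimension at most $5n$. Given this tree, any probability or correlation function can be computed, working inward from the leaves, from $O(n^2)$ Pfaffians of size $O(n)$. So the limits remain computable in polynomial time even when they have no kernel.

## 3. Pfaffian processes with a fixed number of particles

Suppose now that the legs are $\mathbb Z$-graded. A tensor is *homogeneous* if, on homogeneous vectors, it vanishes unless their degrees have one prescribed sum. If we put $\deg u_x^0=0$ and $\deg u_x^1=1$, a point $p$ is homogeneous exactly when it is supported on sets of one size.

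Call $T$ a *chain tensor* if, after the grading of each leg is shifted by a rational constant, $T=T_K$ with $U_0$ graded and with $K$ pairing only vectors of opposite degrees. A chain tensor is homogeneous. On homogeneous vectors it equals

$$\pm\operatorname{Pf}K_{0,0}\prod_{d>0}\det K_{d,-d},$$

where $K_{d,-d}$ is the block of the Gram matrix between the vectors of degrees $d$ and $-d$.

For a point process, chain tensors are the familiar ensembles. The dictionary of Section 2 gives each point two rows with $\deg x'+\deg x''=1$. Call $\deg x''$ the level of $x$. Rows whose degrees are congruent to $\pm\theta$ modulo $1$ interact only with each other, so the process is a product over these classes. After exchanging $x'$ and $x''$ where necessary, there are three cases.

- If $2\theta\notin\mathbb Z$, the levels lie in $\theta+\mathbb Z$. The factor is a chain (1.1).
- If $\theta=0$, the levels are $1,2,\dots$, and the chain begins with a Pfaffian on the first level. This is the orthogonal type chain (1.6) of [BR], with virtual rows allowed.
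- If $\theta=\frac12$, the levels are $\frac12,\frac32,\dots$, and each particle of the first level contributes two rows to the first determinant. This is the symplectic type.

**Theorem 3.1.** *A tensor with graded legs is a homogeneous limit of Pfaffian tensors if and only if it is a tree contraction of chain tensors, with dual gradings on the contracted legs. In particular, every Pfaffian process with a fixed number of particles is such a contraction.*

*Proof.* Sufficiency follows from Theorem 2.2. For necessity we use induction on the number of legs, and we may assume $T\ne0$.

Suppose first that $T$ splits as in Proposition 2.4. View it as a linear map $\bigotimes_AU_i\to(\bigotimes_BU_i)^*$, factored as $T_2T_1$ through $C$. Its image $C'$ is graded. So the canonical factorization $T=T_2'T_1'$ through $C'$ consists of homogeneous tensors.

Let $\pi$ be a projection onto $C'$ and $\iota$ a right inverse of $T_1'$. Then

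$$T_1'=(\pi T_2)\,T_1,\qquad T_2'=T_2\,(T_1\iota).$$

Thus $T_1'$ and $T_2'$ arise from $T_1$ and $T_2$ by linear maps on the contracted leg, and they are limits of Pfaffian tensors. Both have fewer legs than $T$, so the induction applies.

If $T$ does not split, then $T=T_K$ for a complex form $K$, by Proposition 2.4. We run the proof of that proposition again, with homogeneous bases and a different class of admissible forms, namely

$$(K+\sigma)(D\,\cdot\,,D\,\cdot\,).$$

Here $\sigma$ is a sum of complex skew forms on the legs. The operator $D$ multiplies a vector of degree $d$ in $U_i$ by $t^{d+r_i}$, with $r_i\in\mathbb Q$, and fixes $U_0$ and the $e_i$. Since $T$ is homogeneous, all these forms have leading coefficient $T$. This class is stable under rescaling, and the minimum in Step 1 exists for the same reason as before.

If $G$ belongs to $K+\sigma$, then the form attached to the admissible form above is $G^{Dy}(Dx,Dx')$. The leading coefficient of a rational function of $Dy$ is homogeneous in $y$. Consequently, reductions of integral entries, and of integral ratios of entries, are invariant when $D$ is applied to $y$ and to the arguments simultaneously.

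In particular, the skew form found in Step 3 is $D$-invariant, so adding it preserves admissibility. The proof therefore goes through unchanged. As $T$ does not split, it yields an admissible form with $\rho=1$, whose reduction satisfies

$$\bar G^{Dy}(Dx,Dx')=\bar G^y(x,x').$$

Choose homogeneous vectors $y_i$ with $T(y)\ne0$, and let $d_i$ be their shifted degrees. Give $e_i$ the degree $-d_i$. By Lemma 2.3(a), the last identity says that $\bar G^y$ pairs only vectors of opposite degrees. Now (2.1) presents $T$ as a chain tensor. ∎

## 4. Five points

For $p\in\mathbb P^{31}$ write

$$f_p=\sum_Sp_Sz^S=f'+z_5f'',$$

and regard $f',f''$ as multilinear forms on $(\mathbb P^1)^4$. Let $\mathcal U$ be the open set of those $p$ for which

$$S_p=\{f'=f''=0\}\subset(\mathbb P^1)^4$$

is a smooth complete intersection. Equivalently, the hypersurface $f_p=0$ in $(\mathbb P^1)^5$ is smooth.

For $p\in\mathcal U$, the surface $S_p$ is a K3 surface. The four projections give classes $H_i$ with $H_i^2=0$ and $H_i\cdot H_j=2$ for $i\ne j$. Let $\Lambda$ be the lattice they span, and put $H=\sum H_i$. Standard facts on K3 surfaces can be found in [H].

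**Theorem 4.1.**

(a) *A point $p\in\mathcal U$ lies in $P_5$ if and only if $S_p$ has a divisor class $F$ with*

$$F^2=0,\qquad F\cdot H_1=F\cdot H_2=F\cdot H_3=F\cdot H_4=2.\tag{4.1}$$

*The variety $P_5$ is the closure of the set of $p\in\mathcal U$ for which $S_p$ contains a smooth genus one curve of multidegree $(2,2,2,2)$.*

(b) *The hypersurface $P_5$ has degree $1146$.*

For a class $C$, put $d_i=C\cdot H_i$ and $s=\sum d_i$. Let $v_C$ be the projection of $C$ orthogonal to $\Lambda$, and define

$$m(C)=-\tfrac12v_C^2=\tfrac12\bigl(Q(d)-C^2\bigr),\qquad Q(d)=\tfrac12\Bigl(\tfrac{s^2}{3}-\sum d_i^2\Bigr).$$

By the Hodge index theorem, $m(C)\ge0$ for divisor classes.

The map $d\mapsto(e,s)=(d\bmod2,\ s\bmod3)$ identifies $\Lambda^*/\Lambda$ with $(\mathbb Z/2)^4\times\mathbb Z/3$. We have

$$m(C)\equiv\tfrac12\,\kappa(e)+\tfrac13s^2\pmod1,\qquad\kappa(e)=\sum_{i\le j}e_ie_j.\tag{4.2}$$

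The number $\kappa(e)$ is odd exactly when $e$ has one or two nonzero entries. A class satisfying (4.1) has $(e,s)=(0,2)$ and $m=\frac43$.

**Lemma 4.2.** *The local period map from $\mathcal U$ to the 16-dimensional period domain of $\Lambda^\perp$ is a submersion.*

*Proof.* The Koszul complex shows that the multilinear forms surject onto $H^0(S_p,H)$, which has dimension $14$. It also gives $h^0(H_i)=2$ and $h^0(2H_i)=3$.

So the variations of $(f',f'')$ fill the 28-dimensional space of sections of the normal bundle. The kernel of the Kodaira–Spencer map on this space is the image of $\bigoplus H^0(2H_i)$, of dimension $12$. The rank is thus $16$, and the local Torelli theorem finishes the proof. ∎

**Lemma 4.3.** *If $p\in\mathcal U$ and $C\in\operatorname{Pic}S_p$ is not in $\Lambda$, then $m(C)\ge\frac56$.*

*Proof.* By (4.2) we must exclude $m=0,\frac13,\frac12$. We may add elements of $\Lambda$ to $C$, change its sign, and permute the coordinates. This leaves the following degree vectors $d$:

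| $m$ | $d$ |
|---|---|
| $0$ | $(1,-1,-1,-2)$, $(1,1,-1,-1)$ |
| $1/3$ | $(2,0,0,0)$, $(1,1,-1,0)$, $(1,1,1,-1)$ |
| $1/2$ | $(2,1,0,0)$, $(1,-1,0,0)$ |

In each case $C^2=-2$, so $C$ or $-C$ is effective. The $H_i$ are nef, which excludes the vectors with entries of both signs.

In the two remaining cases, $C$ is effective and is supported in fibers of the projection to the last two factors. Each such fiber lies in a curve of type $(1,1)$ in $\mathbb P^1\times\mathbb P^1$. Its curve components therefore form a configuration $A_1$ or $A_2$, and different fibers are disjoint. An effective combination of square $-2$ is then a reduced curve in a single fiber. It has $d_1\le1$, a contradiction. ∎

**Lemma 4.4.** *If $p\in\mathcal U$ is a Pfaffian point, then $S_p$ has a nef class $F$ satisfying (4.1).*

*Proof.* Apply a general element of $\mathrm{GL}_2^5$. We may then assume that the threefold $Y=\{f'=0\}$ is smooth and that $p_\varnothing=1$. A Schur complement removes the virtual rows, so $p_S=\operatorname{Pf}L_S$ for a $10\times10$ matrix $L$.

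Let $L_0$ be the upper left $8\times8$ block of $L$, and let $k_1,k_2\in\mathbb C^8$ be the two columns beside it. Put $M=L_0+\sum_{i\le4}z_i^{-1}J_i$, where $J_i$ is the standard skew form on the $i$-th pair of coordinates. Then $f'=z_1z_2z_3z_4\operatorname{Pf}M$.

Clearing denominators column by column turns $M$ into a map

$$\mu:\bigoplus_{i=1}^4\mathcal O(-H_i)^2\to\mathcal O^8,\qquad\det\mu=f'^2.$$

Along $Y$ its corank is at least $2$, by skew symmetry. It is at most $2$, since $\det\mu$ vanishes there to order two. Locally, then, $\mu$ is the direct sum of an isomorphism and $f'$ times an invertible $2\times2$ matrix. Its cokernel is $\iota_*\mathcal V$, for a rank two bundle $\mathcal V$ on $\iota:Y\hookrightarrow(\mathbb P^1)^4$.

The resolution gives $\operatorname{ch}\iota_*\mathcal V=2H$. By Grothendieck–Riemann–Roch,

$$\iota_*\operatorname{ch}\mathcal V=2H^2/(1-e^{-H})=2H+H^2+\tfrac16H^3+\cdots.$$

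By the Lefschetz theorems $c_1(\mathcal V)=H$, and then $\iota_*c_2(\mathcal V)=\frac13H^3$. Thus $c_2(\mathcal V)\cdot H_i=2$.

The vectors $k_1,k_2$ define sections of $\mathcal V$. At a point of $Y$ with all $z_i\neq0$, the bordered Pfaffian $f''$ vanishes exactly when these sections are dependent. Hence the divisor of $k_1\wedge k_2$ contains $S_p$. Both lie in $|H|$, so they are equal.

As $S_p$ is smooth, $k_1$ and $k_2$ have no common zero. The linear relation between them defines a morphism $S_p\to\mathbb P^1$, whose fibers are the zero schemes of the sections $t_1k_1+t_2k_2$. It is nonconstant because $c_2(\mathcal V)\neq0$. The class of a fiber is nef and satisfies (4.1). ∎

**Proposition 4.5.** *For very general multiaffine polynomials $h_S$, the polynomial*

$$f=\sum_{S\subset\{2,3,4\},\ |S|\in\{1,2\}}z^S\,h_S(z_1,z_5)$$

*defines a point of $P_5\cap\mathcal U$ which is not Pfaffian. Moreover, $\dim P_5\ge30$.*

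*Proof.* Consider the Pfaffian tensor $\operatorname{Pf}K(y_2,y_3,y_4,c)$ with $K(y_2,y_3)=z_2$, $K(y_3,y_4)=z_3$ and $K(y_4,y_2)=z_4$. As the pairings of $c$ vary, it runs over the span of the six monomials $z^S$. Similarly $\operatorname{Pf}K(y_1,y_5,c,o)$, with one virtual vector $o$, runs over all multiaffine polynomials in $z_1,z_5$. So $f$ is a contraction of two Pfaffian tensors, and it lies in $P_5$.

The base locus of this linear system consists of the two surfaces $z_2=z_3=z_4=0$ and $z_2=z_3=z_4=\infty$. A general member is smooth along them, since three general forms of type $(1,1)$ have no common zero. By Bertini's theorem it lies in $\mathcal U$.

The surface $S_p$ contains two disjoint lines $C,C'$ of multidegree $(1,0,0,0)$. Lines on a K3 surface are rigid. So the $\mathrm{GL}_2^5$-translates of our points form a family of dimension $23+6=29$. By Lemma 4.2, its very general member has Picard rank at most $6$.

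We have $v_C^2=v_{C'}^2=-\frac53$ and $v_C\cdot v_{C'}=\frac13$. Let $F$ satisfy (4.1), and put $X=3F\cdot C-1$, $X'=3F\cdot C'-1$. Then $v_F\cdot v_C=X/3$ and $v_F\cdot v_{C'}=X'/3$. Since $v_F$ lies in the span of $v_C$ and $v_{C'}$, the equation $v_F^2=-\frac83$ becomes

$$3(X+X')^2+2(X-X')^2=192.$$

Its only solution with $X\equiv X'\equiv-1\pmod3$ is $X=X'=-4$. Thus $F\cdot C=-1$, and $p$ is not Pfaffian by Lemma 4.4.

The variety $P_5$ is irreducible, and its non-Pfaffian points lie in a proper closed subset. Hence $\dim P_5>29$. ∎

*Proof of Theorem 4.1(a).* Let $\mathcal N\subset\mathcal U$ be the locus where a class (4.1) exists. By Lemma 4.2 it is locally a finite union of smooth hypersurfaces, and a very general point of each has Picard rank $5$.

At such a point $\operatorname{Pic}S_p=\Lambda\oplus\mathbb ZF$. Indeed, if $F\equiv kC$ modulo $\Lambda$, then $\frac43=k^2m(C)$, and Lemma 4.3 forces $k=\pm1$.

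All squares in this lattice are divisible by $4$, so there are no $(-2)$-curves. It follows that $|F|$ is a pencil containing a smooth genus one curve $\Gamma$. It also follows that $H-F$, which has square $8$ and positive degree, is ample. Hence $H^1(H-F)=0$, and the multilinear forms surject onto the 8-dimensional space $H^0(\Gamma,H)$.

Smooth genus one curves of multidegree $(2,2,2,2)$ form an irreducible family. Over the open subset where this surjectivity holds, the pairs $(f',f'')$ vanishing on the curve form a vector bundle. Its image in $\mathcal U$ is contained in $\mathcal N$ and is dense there. So $\mathcal N$ is an irreducible algebraic hypersurface in $\mathcal U$.

By Lemma 4.4, $\mathcal N$ contains a dense subset of $P_5$. By Proposition 4.5, $\dim P_5\ge30$. Therefore $P_5=\overline{\mathcal N}$. ∎

For the degree we use the theorem of Borcherds [Bo] and Kudla–Millson [KM], in the form given for families of K3 surfaces in [MP] and [KMPS, §0.2].

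Consider a smooth family of $\Lambda$-polarized K3 surfaces over a compact curve, whose very general member has Picard lattice $\Lambda$. Fix a degree vector $d$ in the class $(e,s)$. For $m>0$, let $n_{e,s}(m)$ count the pairs consisting of a fiber and a divisor class $C$ on it with degree vector $d$ and $m(C)=m$. Each pair is counted with the order of vanishing of the period of $C$. Let $n_{0,0}(0)$ be minus the degree of the Hodge bundle, and let the other $n_{e,s}(0)$ be zero.

The theorem states that the series $\Phi_{e,s}=\sum_mn_{e,s}(m)q^m$, with $q=e^{2\pi i\tau}$, form a holomorphic modular form of weight $(22-\operatorname{rk}\Lambda)/2=9$ for the Weil representation of $\Lambda$. Explicitly,

$$\Phi_{e,s}(-1/\tau)=\frac{i\,\tau^9}{\sqrt{48}}\sum_{e',s'}(-1)^{\langle e,e'\rangle}e^{-4\pi i ss'/3}\,\Phi_{e',s'}(\tau),\tag{4.3}$$

where $\langle\,,\rangle$ is the polar form of $\kappa$. Also $\Phi_{e,1}=\Phi_{e,2}$.

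*Proof of Theorem 4.1(b).* Let $\ell\subset\mathbb P^{31}$ be a very general line. It meets $P_5$ transversally, at points of $\mathcal U$ of Picard rank $5$.

At such a point the class $F$ is unique. A second class $F'$ would have $v_{F'}=-v_F$. Then $F+F'$ would lie in $\Lambda$ by Lemma 4.3, although its class in $\Lambda^*/\Lambda$ is $(0,1)$. By Lemma 4.2, the period of $F$ has a simple zero along $\ell$.

The line $\ell$ is a Lefschetz pencil of hyperplane sections of the Segre variety. A singular member $f_p=0$ has one ordinary node. Placing the node at $z_5=0$ and computing the Hessian shows that $S_p$ then has one ordinary node as well.

The minimal resolution of such an $S_p$ has Picard rank $5$. Indeed, the resolution together with the classes $H_i$ determines $p$ up to the 15-dimensional group $\mathrm{PGL}_2^5$. By the local Torelli theorem, the 30-dimensional nodal locus therefore has a period image of dimension at least $15$. Periods of Picard rank at least $6$ form a countable union of sets of dimension $14$, which a very general point avoids.

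So on a nodal fiber $v_C\in\frac12\mathbb Z\delta$, where $\delta$ is the exceptional curve. Hence $m(C)=k^2/4$ for an integer $k$, and $m(C)$ is never $\frac13$, $\frac12$ or $\frac43$.

The total space of the family over $\ell$ is a smooth intersection of two multilinear forms on $(\mathbb P^1)^4\times\ell$. By adjunction, its Hodge bundle has degree $2$. As in [MP], pass to a double cover of $\ell$ branched at the nodal fibers, and at one more general point if parity requires it. Then take a small resolution. This is a smooth family of $\Lambda$-polarized K3 surfaces. Let $\Phi$ be one half of its modular form.

By Lemma 4.3 and the preceding paragraphs,

$$\Phi_{e,0}=-2\delta_{e,0}+O(q),\qquad\Phi_{e,1}=O(q^{5/6}),\tag{4.4}$$

and $\deg P_5$ is the coefficient of $q^{4/3}$ in $\Phi_{0,1}$. We show that (4.4) determines this coefficient.

Let $\theta_0,\theta_1=\theta_2$ be the theta series of the three cosets of $A_2$ in its dual lattice, and put $\theta_s'=E_2\theta_s-12q\,d\theta_s/dq$. Then

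$$\begin{aligned}\theta_0&=1+6q+\cdots,&\theta_1&=3q^{1/3}(1+q+\cdots),\\ \theta_0'&=1-90q+\cdots,&\theta_1'&=-9q^{1/3}(1+13q+\cdots).\end{aligned}$$

The vectors $\theta$ and $\theta'$ have weights $1$ and $3$. Under $\tau\mapsto-1/\tau$, both transform by the matrix $-\frac{i}{\sqrt3}e^{-4\pi iss'/3}$.

The determinant $\theta_0\theta_1'-\theta_1\theta_0'=-12q^{1/3}+\cdots$ has no zeros in the upper half-plane, because its cube is a cusp form of weight $12$ and level one. We can therefore write

$$\Phi_{e,s}=a_e\theta_s+b_e\theta'_s,$$

where $a_e,b_e$ are holomorphic and lie in $q^{1/2}\mathbb C[[q]]$ for odd $\kappa(e)$ and in $\mathbb C[[q]]$ for even $\kappa(e)$. By (4.3), the vectors $a$ and $b$ have weights $8$ and $6$, and they transform by the matrix $-\frac14(-1)^{\langle e,e'\rangle}$. In particular, $a_0$ and $b_0$ are modular forms for $\Gamma_0(2)$.

Conditions (4.4) say that $a_e+b_e=-2\delta_{e,0}+O(q)$ and $a_e-3b_e=O(q^{1/2})$. So $a_e$ and $b_e$ have constant terms $-\frac32\delta_{e,0}$ and $-\frac12\delta_{e,0}$. Summing over $e$, we find that for some number $c$,

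$$\tau^{-8}a_0(-1/\tau)=\tfrac38-c\,q^{1/2}+\cdots,\qquad\tau^{-6}b_0(-1/\tau)=\tfrac18+c\,q^{1/2}+\cdots.$$

The space of forms of weight $6$ for $\Gamma_0(2)$ is spanned by $E_6(\tau)$ and $E_6(2\tau)$. The two constant terms give

$$b_0=\tfrac{17}{126}E_6(\tau)-\tfrac{40}{63}E_6(2\tau)=-\tfrac12-68q+\cdots,\qquad c=5.$$

In weight $8$ the space is spanned by $E_8(\tau)$, $E_8(2\tau)$ and $\eta(\tau)^8\eta(2\tau)^8$. The last form is sent by $\tau\mapsto-1/\tau$ to $\tau^8(\frac1{16}q^{1/2}+\cdots)$. The two constant terms and the value $c=5$ give

$$a_0=\tfrac{13}{34}E_8(\tau)-\tfrac{32}{17}E_8(2\tau)-\tfrac{400}{17}\,\eta(\tau)^8\eta(2\tau)^8=-\tfrac32+160q+\cdots.$$

Therefore

$$\Phi_{0,1}=3q^{1/3}\Bigl[\bigl(-\tfrac32+160q\bigr)(1+q)+3\bigl(\tfrac12+68q\bigr)(1+13q)+O(q^2)\Bigr]=1146\,q^{4/3}+\cdots.\qquad∎$$

**Remark 4.6.** The same computation gives $\Phi_{0,0}=-2+128q+\cdots$. The coefficient of $q$ counts the nodal fibers, and $128$ is indeed the degree of the $2\times2\times2\times2\times2$ hyperdeterminant [GKZ]. This value was not used above, so it is an independent check.

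## References

[AV] A. Al Ahmadieh and C. Vinzant, *Determinantal representations and the image of the principal minor map*, Int. Math. Res. Not. (2024).

[Be] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. 48 (2000), 39–64.

[Bo] R. Borcherds, *The Gross–Kohnen–Zagier theorem in higher dimensions*, Duke Math. J. 97 (1999), 219–233.

[BFPS] A. Borodin, P. Ferrari, M. Prähofer and T. Sasamoto, *Fluctuation properties of the TASEP with periodic initial configuration*, J. Stat. Phys. 129 (2007), 1055–1080.

[BR] A. Borodin and E. Rains, *Eynard–Mehta theorem, Schur process, and their Pfaffian analogs*, J. Stat. Phys. 121 (2005), 291–317.

[COKM] P. Candelas, X. de la Ossa, P. Kuusela and J. McGovern, *Mirror symmetry for five-parameter Hulek–Verrill manifolds*, arXiv:2111.02440.

[CGGR] A. Chatterjee, S. Ghosh, R. Gurjar and R. Raj, *Border complexity of symbolic determinant under rank one restriction*, Computational Complexity Conference, 2023.

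[E] J. Edmonds, *Maximum matching and a polyhedron with 0,1-vertices*, J. Res. Nat. Bur. Standards 69B (1965), 125–130.

[ELP] J. Edmonds, L. Lovász and W. Pulleyblank, *Brick decompositions and the matching rank of graphs*, Combinatorica 2 (1982), 247–274.

[EM] B. Eynard and M. L. Mehta, *Matrices coupled in a chain. I. Eigenvalue correlations*, J. Phys. A 31 (1998), 4449–4456.

[GKZ] I. Gelfand, M. Kapranov and A. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[H] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[IK] S. Iwata and Y. Kobayashi, *A weighted linear matroid parity algorithm*, SIAM J. Comput. 51 (2022).

[KMPS] A. Klemm, D. Maulik, R. Pandharipande and E. Scheidegger, *Noether–Lefschetz theory and the Yau–Zaslow conjecture*, J. Amer. Math. Soc. 23 (2010), 1013–1040.

[KM] S. Kudla and J. Millson, *Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables*, Publ. Math. IHÉS 71 (1990), 121–172.

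[LZ] Z. Li and L. Zhang, *Modular forms and special cubic fourfolds*, Adv. Math. 245 (2013), 315–326.

[LS] S. Lin and B. Sturmfels, *Polynomial relations among principal minors of a 4×4-matrix*, J. Algebra 322 (2009), 4121–4131.

[L] L. Lovász, *Selecting independent lines from a family of lines in a space*, Acta Sci. Math. (Szeged) 42 (1980), 121–131.

[MP] D. Maulik and R. Pandharipande, *Gromov–Witten theory and Noether–Lefschetz theory*, arXiv:0705.1653.
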